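# Fully Abstract Composition of Games with Regular Objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Watanabe, Eberhart, Asada and Hasuo showed that the winner of a parity game can be computed by a compact closed functor. We extend their theorem to every ω-regular objective, and we construct the smallest category in which such a computation can take place. Two open games have the same image in this category exactly when no surrounding game distinguishes them, and every morphism is the image of a game. The construction uses a finite family of preorders on a monoid that recognizes the objective. For Muller objectives, these preorders are the paths of the Zielonka tree. We also give a finite complete equational theory, and we determine the optimal size of a summary up to a constant factor.

## 1 Introduction

Games on finite graphs with ω-regular objectives are a standard model in verification and synthesis. To solve such a game *compositionally*, one replaces each component by a summary and computes with the summaries alone. A summary must retain everything that can affect the winner, and ideally it retains nothing else.

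Watanabe, Eberhart, Asada and Hasuo [17] gave a categorical account of this method for parity games. Their main theorem says that a strategy-based summary of *open* parity games agrees with a compact closed interpretation of string diagrams. The theorem is specific to parity, and its summaries make distinctions that no context can observe. For example, they distinguish a move of priority 2 from a choice, made by the player ∃, between priorities 1 and 2.

For parity games, the remedy is to order the priorities and keep only the best outcomes [16]. For other objectives this is not enough. Suppose that ∃ must see both $a$ and $b$ infinitely often. A component in which she chooses between $a$ and $b$ is then as good as one that produces $ab$, although each of her two outcomes is worse than $ab$. The reason is that she can alternate on successive visits. An exact semantics must describe this effect in a summary of a single visit.

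**Contribution.** For every regular objective $L$, we construct a traced symmetric monoidal category $\mathbb S_L$ with finite hom-sets, and a functor $\mathcal W$ from open games to $\mathbb S_L$. Our main theorem (Thm. 5.4) says that $\mathcal W$ is compositional, surjective on morphisms, and *fully abstract*:

$$\mathcal W(\mathcal A)\subseteq\mathcal W(\mathcal B)\iff \text{every context that ∃ wins with }\mathcal A\text{, she also wins with }\mathcal B.$$

Hence every compositional semantics that determines winners also determines $\mathcal W$. We derive three further results.

- Equality in $\mathbb S_L$ has a finite complete axiomatization (Thm. 6.1).
- The optimal summary of a game with $m$ entries and $n$ exits has $\Theta(m\kappa^n/\sqrt n)$ bits, for an explicit integer $\kappa=\kappa(L)$ (Thm. 6.2). For generalized Büchi objectives, $\kappa=3$ whatever the number of colors.
- Among finite-memory determined objectives, finite summaries exist only for those that have the same winners as a regular objective (Prop. 6.4).

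The central notion is that of a *view*, a preorder used to compare the outcomes of one visit. The main technical step (Thm. 5.2) extracts a single view from two opposing strategies with arbitrary finite memories.

**Organization.** We introduce open games in §2 and their graphical language in §3. Views and the semantic category are defined in §4, and the main theorem is proved in §5. Its consequences are in §6. We conclude in §7.

**Related Work.** The closest results are those of Watanabe and of Piedeleu.

Watanabe [16] summarizes open parity games by Pareto fronts for the sub-priority order, which also appears in [3]. He computes them by looping exits back to the entry. For parity, our model is essentially his, and full abstraction is close to his loop construction. Our distinguishing contexts extend that construction by two choices, and Ex. 5.6 shows that choices are needed in general.

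Piedeleu [14] axiomatizes the semantics of [17], answering a question in [17, Rem. 3.16]. We use his generators and the idea of reducing diagrams to acyclic ones. We axiomatize a different relation, contextual equivalence, and do so for all regular objectives. The framework of [17] has also been adapted to mean payoff games [18].

Sound summaries for regular conditions are known. Examples are the positive Boolean formulas over a monoid in [10] and the type system of [15]. The mere existence of a finite quotient by contextual equivalence follows from recognizability [8]; compare the syntactic tree algebras of [4]. Our contribution is to describe this quotient explicitly, with its equations and its size.

Views borrow the comparison of loops from Arnold's congruence [2]. Their nested structure is inspired by Zielonka trees [19], safe languages [1], and layered automata [7]. Those works represent languages of words, whereas we compare components of games.

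**Notation.** We write $[n]=\{1,\dots,n\}$ and $C^\infty=C^*\cup C^\omega$. The empty word is $\varepsilon$. An *upset* is an upward-closed subset of a preorder.

## 2 Categories of Open Games

### 2.1 Open Games and Contexts

Fix a set of colors $C=[M]$.

**Definition 2.1 (open game).** An *open game* $\mathcal A:m\to n$ is a finite directed graph whose vertices are $m$ *entries*, $n$ *exits*, and some *positions*. An entry has one outgoing edge and no incoming edge. An exit has one incoming edge and no outgoing edge. Each position belongs to ∃ or ∀ and has a label in $C\cup\{\varepsilon\}$. Positions labeled $\varepsilon$ are *silent*.

These are the rightward open parity games of [17], with priority 0 read as $\varepsilon$. Up to isomorphism, they form a strict traced symmetric monoidal category $\mathbf{OG}$ [17, Thm. 2.10], a fact that does not involve the winning condition. Composition $\mathcal A;\mathcal B$ connects exits to entries, $\oplus$ is disjoint union, and $\mathrm{tr}$ feeds the first exits back to the first entries. The Int construction [11] gives the compact closed category $\mathrm{Int}(\mathbf{OG})$ of games with open ends in both directions.

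The *word* of a path is the concatenation of its labels. An *objective* is a set $L\subseteq C^\infty$. A player who cannot move loses, and ∃ wins an infinite play iff its word is in $L$. This word is finite if the play is eventually silent.

We call $L$ *regular* if $L\cap C^*$ is regular and $L\cap C^\omega$ is ω-regular. In a finite game with a regular objective, one player has a finite-memory winning strategy [6]. We assume that $L$ is regular except in §6.3.

**Definition 2.2 (contextual preorder).** A *context* for $\mathcal A:m\to n$ is a game $\mathcal K:n+1\to m$. Put $\mathcal K[\mathcal A]=\mathrm{tr}_n(\mathcal K;\mathcal A):1\to0$. We write $\mathcal A\lesssim\mathcal B$ if, for every $\mathcal K$, ∃ wins $\mathcal K[\mathcal B]$ whenever she wins $\mathcal K[\mathcal A]$. The induced equivalence is $\approx$.

Any game $1\to0$ built around one occurrence of $\mathcal A$ has the form $\mathcal K[\mathcal A]$. Thus $\lesssim$ is preserved by composition, $\oplus$ and trace.

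A traced symmetric monoidal functor out of $\mathbf{OG}$ is *adequate* if games $1\to0$ with equal images have the same winner. An adequate functor can identify $\mathcal A$ and $\mathcal B$ only if $\mathcal A\approx\mathcal B$.

### 2.2 The Monoid of an Objective

Fix a surjective morphism $\varphi:C^*\to S$ onto a finite monoid with the following property: for any finite words $u_i$, membership of $u_1u_2\cdots$ in $L$ depends only on the sequence $(\varphi(u_i))_i$. Such a morphism exists by the usual recognition of ω-regular languages [13], refined to recognize $L\cap C^*$ and $\{\varepsilon\}$.

We may therefore ask whether an infinite product of elements of $S$ is in $L$. We call the answer its *status*. It is unchanged by grouping finite blocks of factors.

The *value* of a finite path is the image of its word under $\varphi$. Choose a word $\hat s\in\varphi^{-1}(s)$ for each $s\in S$, with $\hat1=\varepsilon$. Put $L_x=\{\alpha\in C^\infty\mid x\alpha\in L\}$ for $x\in S$.

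By Ramsey's theorem, every infinite product can be grouped as $se^\omega$ with $e$ idempotent. In particular, $L_x\subseteq L_y$ iff $xse^\omega\in L$ implies $yse^\omega\in L$ for all such $s,e$.

For idempotents, $f\le e$ means $f=efe$. We use three elementary facts.

- **(F1)** In a finite monoid, the non-units form an ideal, and the identity is the only idempotent unit.
- **(F2)** If $e$ is a minimal idempotent of a finite semigroup $P$, then $ePe$ is a group.
- **(F3)** If $f<e$ in $S$, then $|SfS|<|SeS|$.

For (F3), an equation $e=sft$ would give $e=(ese)f(ete)$. Then $f$ would be a unit of $eSe$, contrary to (F1).

## 3 A Graphical Language of Open Games

Let $\mathbb F_M$ be the graphical language of [17]. It is the free compact closed category with one generator for each kind of position [17, Thm. 3.13], and it has a realization functor $\mathcal R:\mathbb F_M\to\mathrm{Int}(\mathbf{OG})$. For a finite axiomatization we need finitely many generators, and we take those of [14].

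**Definition 3.1 (diagrams).** Let $\mathbb D$ be the free traced prop [12] on the generators

$$\vee,\wedge:1\to2,\qquad \bot,\top:1\to0,\qquad \nabla:2\to1,\qquad \iota:0\to1,\qquad c:1\to1\quad(c\in C).$$

Each generator denotes a game with one position, which is silent except in the case of $c$. The positions $\wedge$ and $\top$ belong to ∀, and the others to ∃.

We use diagrams as names for the games they denote. For $f:1\to1+n$, let $f^\dagger=\mathrm{tr}_1(\nabla;f):1\to n$. For an idempotent $e\in S$, let $\ell_e=\hat e^{\,\dagger}:1\to0$. This is a cycle that spells $\hat e$.

**Definition 3.2 (terms and atoms).** *Terms* in the variables $y_1,\dots,y_n$ are given by

$$p::=y_j\mid\bot\mid\top\mid p\vee p\mid p\wedge p\mid c\cdot p\mid \ell_e.$$

A term denotes a diagram $1\to n$, in which $y_j$ is the $j$th exit. Repeated variables are merged by $\nabla$, and unused ones are supplied by $\iota$. An $m$-tuple of terms denotes a diagram $m\to n$. The *atoms* are the terms $\hat u\cdot y_j$ and $\hat s\cdot\ell_e$.

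## 4 The Semantic Category

### 4.1 Views

For a preorder $\preceq$ on $S$, let $\sim$ be the induced equivalence, and let $N=\{z\mid z\sim1\}$.

**Definition 4.1 (view).** The *views* are the pairs $(x,\preceq)$, with $x\in S$, generated by the following rules.

1. *Start.* The pair $(1,\preceq)$ is a view, where $u\preceq v$ iff $L_u\subseteq L_v$.
2. *Shift.* If $(x,\preceq)$ is a view and $b\in S$, then $(xb,\preceq^b)$ is a view, where $u\preceq^b v$ iff $bu\preceq bv$.
3. *Refine.* Let $(x,\preceq)$ be a view. Call an idempotent $e\in N$ *critical* if $xf^\omega$ and $xe^\omega$ have opposite status for every idempotent $f<e$ in $N$. For critical $e$, the pair $(x,\preceq')$ is a view, where $u\preceq'v$ iff $u\preceq v$ and
$$x(euw)^\omega\in L\implies x(evw)^\omega\in L\qquad\text{for all }w\text{ with }uw,vw\in N.$$

There are finitely many views, and they can be computed by applying the rules until nothing new appears.

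**Lemma 4.2.** *In every view, $\preceq$ is a preorder, and $u\preceq v$ implies both $uz\preceq vz$ and $L_{xu}\subseteq L_{xv}$. Consequently $N$ is a submonoid, and $zu\sim u$ and $L_{xz}=L_x$ for $z\in N$.*

*Proof.* We use induction on the rules. Only transitivity after refinement needs comment. If $u\preceq'v\preceq't$ and $uw,tw\in N$, then $uw\preceq vw\preceq tw$ gives $vw\in N$. The two implications can therefore be chained. ∎

**Lemma 4.3.** *Let $e$ be critical for $(x,\preceq)$, and let $z_1,z_2,\ldots\in eNe$. If all $z_i$ are units of $eNe$, then $xz_1z_2\cdots$ has the status of $xe^\omega$. If none is a unit, it has the opposite status. In particular, for $z\in N$, the product $x(ez)^\omega$ has the status of $xe^\omega$ iff $eze$ is a unit of $eNe$.*

*Proof.* Group the product as $xsf^\omega$ with $s,f\in eNe$ and $f$ idempotent. Since $L_{xs}=L_x$, it has the status of $xf^\omega$. By (F1), $f=e$ in the first case and $f<e$ in the second. Finally, $x(ez)^\omega$ has the status of $x(eze)^\omega$. ∎

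The next lemma shows that all failures of $\preceq$ can be exposed simultaneously, without memory. Call $(u,v)$ *hard* if $u\not\preceq v$ but $L_{xu}\subseteq L_{xv}$.

**Lemma 4.4 (replies).** *For every view, there is a function $w(u,v)\in S$ on hard pairs, depending only on the $\sim$-classes of $u$ and $v$, with the following properties.*

1. *$L_{xuw}=L_{xvw}=L_x$ for $w=w(u,v)$.*
2. *For every infinite sequence of hard pairs $(u_i,v_i)$, with replies $w_i$,*
$$xu_1w_1u_2w_2\cdots\in L\qquad\text{and}\qquad xv_1w_1v_2w_2\cdots\notin L.$$

*Proof.* The starting view has no hard pairs. After a shift by $b$, use the reply $w(bu,bv)\,b$. Both properties follow by regrouping.

Consider a refinement by $e$. A hard pair is *old* if $u\not\preceq v$, and it then keeps its reply. For a *new* hard pair, there is a witness $w$ with

$$uw,vw\in N,\qquad x(euw)^\omega\in L,\qquad x(evw)^\omega\notin L.$$

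The set of witnesses depends only on the $\sim'$-classes of $u$ and $v$. Choose one witness for each pair of classes, and reply with $we$. Property 1 holds because $uwe,vwe\in N$.

For property 2, suppose first that infinitely many pairs are old. A block of new pairs, together with their replies, contributes some $z\in N$ to the first product and some $z'\in N$ to the second. Absorb it into the next old pair $(u,v)$. The resulting pair $(zu,z'v)$ has the same $\sim$-classes, and hence the same reply. The induction hypothesis now applies.

Otherwise, by property 1, we may delete a prefix and assume that all pairs are new. Let $w_i$ be their witnesses. Since $L_{xe}=L_x$, the first product has the status of $xz_1z_2\cdots$, where $z_i=eu_iw_ie$. Each $xz_i^\omega$ is in $L$. By Lemma 4.3, the $z_i$ are either all units or all non-units, and $xz_1z_2\cdots\in L$. The same argument shows that the second product is not in $L$. ∎

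### 4.2 Tests

**Definition 4.5 (test).** A *test* on $n$ exits is a tuple $t=(x,U_1,\dots,U_n)$ such that all $U_j\subseteq S$ are upsets of one view $(x,\preceq)$. The set $T_n$ of tests is preordered by

$$(x,U)\sqsubseteq(x',U')\iff L_x\subseteq L_{x'}\text{ and }U_j\subseteq U'_j\text{ for all }j.$$

An entry $i$ of $\mathcal A:m\to n$ *passes* $t$ if ∃ has a strategy from $i$ under which every maximal path does one of the following:

- it ends at a position of ∀;
- it is infinite, with word in $L_x$;
- it reaches an exit $j$, with value in $U_j$.

Let $\mathcal W(\mathcal A)_i$ be the set of tests that $i$ passes. It is an upset of $T_n$.

The requirement that all exits share one view is what removes the unobservable distinctions; see Ex. 5.5.

For $u\in S$, put $t/u=(xu,(u^{-1}U_j)_j)$, where $u^{-1}U=\{z\mid uz\in U\}$. This is a test, by the shift rule. If $u\preceq v$ in a view for $t$, then $t/u\sqsubseteq t/v$ by Lemma 4.2.

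We say that $t$ *contains* the atom $\hat u\cdot y_j$ if $u\in U_j$, and the atom $\hat s\cdot\ell_e$ if $xse^\omega\in L$. Thus $t\sqsubseteq t'$ iff $t'$ contains all atoms of $t$. For a tuple $F=(F_1,\dots,F_m)$ of upsets of $T_n$, define a tuple of terms by

$$\mathrm{nf}(F)_i=\bigvee_{t\in F_i}\ \bigwedge\{\text{atoms contained in }t\}.$$

**Lemma 4.6 (definability).** $\mathcal W(\mathrm{nf}(F))=F$.

*Proof.* An atom passes exactly the tests that contain it. The operations $\vee$ and $\wedge$ give unions and intersections of sets of passed tests. Hence $\mathrm{nf}(F)_i$ passes $t'$ iff $t\sqsubseteq t'$ for some $t\in F_i$. ∎

**Definition 4.7 (semantic category).** The objects of $\mathbb S_L$ are the natural numbers. Its morphisms $m\to n$ are the $m$-tuples of upsets of $T_n$, ordered by componentwise inclusion. The operations are as follows.

- The $i$th component of the identity consists of the tests with $1\in U_i$. Symmetries permute these components.
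- For $t=(x,U)$, we have $t\in(F;G)_i$ iff $(x,V)\in F_i$, where $V_j=\{u\mid t/u\in G_j\}$.
- A test belongs to a component of $F\oplus G$ iff its restriction to the exits of the relevant summand belongs to the corresponding component of that summand.
- $\mathrm{tr}(F)=\mathcal W(\mathrm{tr}(\mathrm{nf}(F)))$.

Each $V_j$ is an upset of any view for $t$, so $(x,V)$ is a test. The trace is computed on a finite game that depends on $F$ alone. This game plays the role of the semantic run-trees of [17]. The categorical laws are established in Thm. 5.4.

### 4.3 Muller Objectives

Let $\mathcal F\subseteq2^C$, and let $L$ consist of the words whose set of infinitely recurring colors is in $\mathcal F$. For a finite word this set is empty. Take $S=(2^C,\cup)$. All $L_x$ coincide, so we omit $x$.

The *Zielonka tree* has root $C$. The children of a node $D$ are the maximal subsets of $D$, possibly empty, whose membership in $\mathcal F$ differs from that of $D$.

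For a path $C=D_0\supsetneq\dots\supsetneq D_k$ in this tree, put $\lambda(u)=\max\{i\mid u\subseteq D_i\}$. Order the levels $0,\dots,k$ by placing $i$ above all $j>i$ if $D_i\in\mathcal F$, and below all $j>i$ otherwise. Via $\lambda$, this gives a total preorder on $S$ with $k+1$ classes.

**Proposition 4.8.** *The views of a Muller objective are exactly these preorders.*

*Proof.* The starting view corresponds to the path $D_0$. Since $\lambda(b\cup u)=\min(\lambda(b),\lambda(u))$, a shift by $b$ truncates the path at $\lambda(b)$.

For a path ending in $D_k$ we have $N=2^{D_k}$, and $f\le e$ means $f\supseteq e$. The critical idempotents are therefore $D_k$ and its children. Refining by $D_k$ changes nothing.

Refining by a child $e$ affects only pairs $u,v\subseteq D_k$. It requires $u\subseteq e\Rightarrow v\subseteq e$ if $e\in\mathcal F$, and the converse implication otherwise. This extends the path by $e$. ∎

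For parity, the tree has the single branch $[M]\supset[M-1]\supset\dots\supset\emptyset$. We recover the order $\cdots<3<1<0<2<4<\cdots$ on priorities.

## 5 Strategies and the Winning Position Functor

### 5.1 From Two Strategies to One View

Suppose that ∃ wins $\mathcal K[\mathcal A]$ and ∀ wins $\mathcal K[\mathcal B]$. Running their strategies side by side produces the following structure.

**Definition 5.1 (duel).** A *duel* is a finite directed multigraph with a root $p_0$, edge labels in $S\times S$, and sets $X_p,Y_p\subseteq S$ for each vertex $p$. Labels multiply componentwise along paths. We require the following.

- **(D1)** $1\in X_{p_0}\cap Y_{p_0}$.
- **(D2)** If $L_x\subseteq L_y$, then $x\in X_p\Rightarrow y\in X_p$, and $y\in Y_p\Rightarrow x\in Y_p$.
- **(D3)** If an edge $p\to q$ has label $(u,v)$, then $X_pu\subseteq X_q$ and $Y_pv\subseteq Y_q$.
- **(D4)** If a nonempty cycle at $p$ has label $(u,v)$, then $xu^\omega\in L$ for $x\in X_p$, and $yv^\omega\notin L$ for $y\in Y_p$.

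A *stage* is a triple $(p,x,\preceq)$ such that $(x,\preceq)$ is a view and $x\in X_p\cap Y_p$. It is *final* if $u\not\preceq v$ for the label $(u,v)$ of every edge leaving $p$.

**Theorem 5.2.** *Every duel has a final stage.*

*Proof.* Suppose that it has none. We assign a rank in $[|S|]$ to every stage, and we construct from any stage one of larger rank. Since (D1) provides a stage, this is a contradiction.

*Step 1: configurations and rank.* Fix a stage $(p,x,\preceq)$. A *configuration* is a triple $(q,a,b)$, where $q$ is a vertex and $a\preceq b$ are taken up to $\sim$. It *contains* $(q,a',b')$ if $a\preceq a'\preceq b'\preceq b$. There are two kinds of *moves*.

- A *step* follows an edge $q\to r$ with label $(u,v)$. It leads from $(q,a,b)$ to $(r,au,bv)$, and it is allowed if $au\preceq bv$.
- A *shrink* passes to a contained configuration.

A step that is allowed from one configuration is allowed from any configuration containing it, and the results are again nested. Deleting the shrinks from a sequence of moves therefore gives a valid sequence of steps, whose endpoint contains the original endpoint.

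Call a configuration *reachable* if moves lead to it from $(p,1,1)$. By (D2), (D3) and Lemma 4.2, every reachable $(q,a,b)$ satisfies $xa\in X_q$ and $xb\in Y_q$.

Every reachable $(q,a,b)$ also allows a step. Indeed, $(q,a,a)$ is reachable, so $(q,xa,\preceq^a)$ is a stage. It is not final, so some edge leaving $q$ has $au\preceq av\preceq bv$.

Put $N_c=\{z\mid cz\sim c\}$. This is the monoid $N$ of the view shifted by $c$. The *rank* of the stage is

$$\min\{\,|SzS|\ :\ z\in N_c\text{ for some reachable }(q,c,c)\,\}.$$

*Step 2: a recurrent configuration.* In the graph of reachable configurations and moves, choose a strongly connected component $B$ that no move leaves. Choose $\gamma=(q,a,b)\in B$ maximal under containment. We claim:

> $(*)$ For each $\delta\in B$, some path of the duel leads by steps from $\delta$ to $\gamma$. The same path leads to $\gamma$ from every $\delta'\in B$ that contains $\delta$.

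To see this, take moves from $\delta$ to $\gamma$ and delete the shrinks. Whether we start at $\delta$ or at $\delta'$, the endpoint lies in $B$ and contains $\gamma$. By maximality it equals $\gamma$.

Applying $(*)$ to $(q,a,a)$ and to $(q,b,b)$ gives $s,t\in S$ with $as\sim b$ and $bt\sim a$.

Let $P_1$ and $P_2$ be the sets of first and second labels of nonempty cycles of steps at $\gamma$. Such cycles exist by Step 1 and $(*)$. Thus $P_1\subseteq N_a$ and $P_2\subseteq N_b$ are nonempty semigroups. Choose a minimal idempotent $e_i$ of each $P_i$. By (D4),

$$xae_1^\omega\in L,\qquad xbe_2^\omega\notin L.$$

*Step 3: a critical idempotent that is not minimal.* Choose $f_1$ minimal among the idempotents $f\le e_1$ of $N_a$ with $xaf^\omega\in L$. Choose $f_2$ minimal among the idempotents $f\le e_2$ of $N_b$ with $xbf^\omega\notin L$. They are critical for $(xa,\preceq^a)$ and $(xb,\preceq^b)$, respectively.

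Suppose that $f_1$ is a minimal idempotent of $N_a$ and that $f_2$ is a minimal idempotent of $N_b$. Then $f_1N_af_1$ and $f_2N_bf_2$ are groups, by (F2). Consider

$$xa\,(f_1sf_2t)^\omega=xaf_1s\,(f_2tf_1s)^\omega.$$

Since $sf_2t\in N_a$, Lemma 4.3 puts the left side in $L$. Since $af_1s\sim b$ and $tf_1s\in N_b$, the same lemma puts the right side outside $L$. This is impossible, so at least one $f_i$ has a strictly smaller idempotent in its monoid.

*Step 4: increasing the rank.* Suppose first that $g<f_2$ in $N_b$. Since $(q,b,b)$ is reachable, the old rank is at most $|SgS|$, which is less than $|Sf_2S|$ by (F3).

Let $\preceq'$ be the refinement of $\preceq^b$ by $f_2$. We show that the stage $(q,xb,\preceq')$ has rank at least $|Sf_2S|$.

Let $(r,c,c)$ be reachable for this new stage, and let $cz\sim'c$. Take moves from $(q,1,1)$ to $(r,c,c)$. Let $\rho$ be their underlying path, with label $(u,v)$. Deleting the shrinks gives

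$$u\preceq'c\preceq'v.$$

Left multiplication by $b$ turns new moves into old moves. Hence $(r,bc,bc)\in B$. Moreover, $\rho$ leads by old steps from $\gamma$ to $(r,au,bv)\in B$, which contains $(r,bc,bc)$.

By $(*)$, one path leads from both configurations to $\gamma$. Its second label $w_0$ satisfies

$$bcw_0\sim b,\qquad vw_0\in P_2\cup\{1\}.$$

Let $h$ be the inverse of $e_2vw_0e_2$ in the group $e_2P_2e_2$, and put $w=w_0h$. Then $e_2vw=e_2$, so $f_2vw=f_2$. Both $vw$ and $czw$ lie in $N_b$, the latter because $bcz\sim bc$.

Now $cz\preceq'v$, and $xb(f_2vw)^\omega=xbf_2^\omega\notin L$. The definition of refinement gives $xb(f_2czw)^\omega\notin L$. By Lemma 4.3, $f_2czwf_2$ is a unit of $f_2N_bf_2$. Thus $f_2\in SzS$, and so $|SzS|\ge|Sf_2S|$, as required.

If instead $g<f_1$ in $N_a$, refine $\preceq^a$ by $f_1$ and argue symmetrically. This time $w_0$ is the first label of a path leading from both $(r,ac,ac)$ and $(r,au,bv)$ to $\gamma$. Using the group $e_1P_1e_1$, we obtain $w$ with $f_1uw=f_1$ and $uw,czw\in N_a$. From $u\preceq'cz$ we get $xa(f_1czw)^\omega\in L$, and hence $f_1\in SzS$. The rank increases in this case too. ∎

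### 5.2 The Winning Position Functor

**Theorem 5.3 (full abstraction).** *For all $\mathcal A,\mathcal B:m\to n$, we have $\mathcal A\lesssim\mathcal B$ iff $\mathcal W(\mathcal A)\subseteq\mathcal W(\mathcal B)$.*

*Proof.* *A separating test gives a separating context.* Suppose that entry $i$ passes $(x,U)$ in $\mathcal A$ but not in $\mathcal B$. Let $\sigma$ be a passing strategy in $\mathcal A$. By determinacy, ∀ has a strategy $\tau$ in $\mathcal B$ under which every maximal path violates the test. Fix a view for the test, and its replies from Lemma 4.4.

The context $\mathcal K$ spells $\hat x$ and enters the hole at $i$. After exit $j$, the players announce two elements at silent positions: first ∃ chooses $u\in U_j$, and then ∀ chooses $v\notin U_j$. Necessarily $u\not\preceq v$. The context continues as follows.

- If $(u,v)$ is hard, it spells $\widehat{w(u,v)}$ and re-enters the hole at $i$.
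- Otherwise, it follows a fixed lasso with word $\alpha\in L_{xu}\setminus L_{xv}$.

In $\mathcal K[\mathcal A]$, let ∃ restart $\sigma$ on every visit and announce the true value of that visit. She is never stuck. By Lemma 4.4(1), whenever the hole is entered, the accumulated value $y$ satisfies $L_y=L_x$. She therefore wins every play that stays in the hole forever or enters a lasso. She wins plays with infinitely many visits by Lemma 4.4(2).

Symmetrically, ∀ wins $\mathcal K[\mathcal B]$ by restarting $\tau$ and announcing true values. Hence $\mathcal A\not\lesssim\mathcal B$.

*A separating context gives a separating test.* Let $\sigma$ win $\mathcal K[\mathcal A]$ for ∃, and let $\tau$ win $\mathcal K[\mathcal B]$ for ∀, both with finite memory. Keep the open ends of the hole as silent vertices with one successor each. This changes no winner.

We build a duel. Its vertices are triples consisting of a vertex of the context or an open end of the hole, a memory state of $\sigma$, and a memory state of $\tau$. The root is the initial triple. We keep only the triples reachable along the following edges, which update both memories.

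- At an entry of the hole, take a $\sigma$-consistent path through $\mathcal A$ and a $\tau$-consistent path through $\mathcal B$ that reach the same exit. Add an edge to that exit, labeled by their two values. Do this for all such pairs, identifying edges with the same label and target.
- At any other vertex there is one edge. If there is a choice, it is made by $\sigma$ or $\tau$ according to the owner. The label is $(s,s)$, where $s$ is the value of the vertex. A dead end cannot occur, since both strategies are winning.

Let $X_p$ consist of the $x$ such that every infinite $\sigma$-consistent continuation from $p$ in $\mathcal K[\mathcal A]$ has its word in $L_x$. Let $Y_p$ consist of the $y$ such that no infinite $\tau$-consistent continuation from $p$ in $\mathcal K[\mathcal B]$ has its word in $L_y$.

Condition (D1) holds because the strategies win, and (D2) is immediate. Conditions (D3) and (D4) hold because each path of the duel is realized by consistent paths in both games.

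Theorem 5.2 gives a final stage $(p,x,\preceq)$. Since $\preceq$ is reflexive, no edge labeled $(s,s)$ leaves $p$. So $p$ lies over an entry $i$ of the hole.

Let $U_j$ be the upset generated by the values of the $\sigma$-consistent paths from $p$ through $\mathcal A$ to exit $j$. As $x\in X_p$ and $\sigma$ is winning, entry $i$ passes $(x,U)$ in $\mathcal A$.

Now consider a maximal $\tau$-consistent path from $p$ inside $\mathcal B$. It cannot end at a position of ∀. If it is infinite, its word is outside $L_x$, because $x\in Y_p$. If it reaches exit $j$, its value is outside $U_j$, because the stage is final. Thus entry $i$ does not pass $(x,U)$ in $\mathcal B$. ∎

Using the freeness of $\mathbb F_M$, we define the interpretation $[\![-]\!]_L$ on generators. Each entry of a position with label $c$ is assigned the tests such that $\varphi(c)\in U_j$ for some exit $j$, if ∃ owns the position, and for every exit $j$, if ∀ owns it.

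**Theorem 5.4 (main theorem).** *Let $L$ be any regular objective.*

1. *$\mathbb S_L$ is a traced symmetric monoidal category with finite hom-sets. The map $\mathcal W:\mathbf{OG}\to\mathbb S_L$ is an adequate traced symmetric strict monoidal functor.*
2. *The triangle of compact closed functors commutes: $[\![-]\!]_L\cong\mathrm{Int}(\mathcal W)\circ\mathcal R$.*
3. *$\mathcal W$ is surjective on every hom-set, and it induces an order isomorphism $\mathbf{OG}/{\approx}\ \cong\ \mathbb S_L$.*
4. *If an adequate functor identifies two games, then so does $\mathcal W$.*

*Proof.* Preservation of identities, symmetries and $\oplus$ is immediate from the definitions.

For composition, let $t=(x,U)$ and $V_j=\{u\mid t/u\in\mathcal W(\mathcal B)_j\}$. Suppose that a strategy passes $t$ in $\mathcal A;\mathcal B$. If it can reach entry $j$ of $\mathcal B$ with value $u$, then its continuation passes $t/u$. Its restriction to $\mathcal A$ therefore passes $(x,V)$. Conversely, a strategy passing $(x,V)$ in $\mathcal A$ can be continued by strategies passing the tests $t/u$ in $\mathcal B$.

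For the trace, Lemma 4.6 and Thm. 5.3 give $\mathcal A\approx\mathrm{nf}(\mathcal W(\mathcal A))$. Since $\approx$ is a congruence, a second use of Thm. 5.3 gives

$$\mathcal W(\mathrm{tr}(\mathcal A))=\mathcal W\big(\mathrm{tr}(\mathrm{nf}(\mathcal W(\mathcal A)))\big)=\mathrm{tr}(\mathcal W(\mathcal A)).$$

By Lemma 4.6, $\mathcal W$ is surjective. Hence the operations of $\mathbb S_L$ are well defined and inherit all the laws of $\mathbf{OG}$. A game $1\to0$ is won by ∃ iff it passes the test with $x=1$. This proves (1).

The two functors in (2) agree on generators, so they are isomorphic by freeness. Statement (3) combines Lemma 4.6 and Thm. 5.3. Statement (4) follows from (3) and the observation after Def. 2.2. ∎

**Example 5.5.** Let $C=\{a,b\}$, and require both colors to recur. The Zielonka tree has two branches. Their upsets are $\emptyset,U_a,S$ and $\emptyset,U_b,S$, where $U_c=\{u\mid c\in u\}$.

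The tests on one exit form a diamond, so there are exactly six games $1\to1$ up to $\approx$:

| Game | Tests passed |
|---|---|
| $\bot$ | none |
| $y\ \approx\ a\cdot y\wedge b\cdot y$ | $S$ |
| $a\cdot y$ | $S,U_a$ |
| $b\cdot y$ | $S,U_b$ |
| $ab\cdot y\ \approx\ a\cdot y\vee b\cdot y$ | $S,U_a,U_b$ |
| $\top$ | all |

In particular, $(a\cdot y\vee b\cdot y)^\dagger\approx(ab\cdot y)^\dagger$. The latter game has one play, which ∃ wins.

With two exits, we obtain the law

$$a\cdot y_1\wedge b\cdot y_2\ \lesssim\ y_1\vee y_2.$$

Indeed, a test passed by the left side must have $S$ as one of its components. The pair $(U_a,U_b)$ would refute the law, but its components do not share a view, so it is not a test.

**Example 5.6 (contexts need choices).** Take $\mathcal F=\{\emptyset,\{a,b\}\}$, $\mathcal A=y\wedge b\cdot y$, and $\mathcal B=a\cdot y$. Let the context offer ∃ a choice between $\varepsilon$ and $a$, and then re-enter the hole. She wins with $\mathcal A$ by answering $b$ with $a$ and $\varepsilon$ with $\varepsilon$. She loses with $\mathcal B$.

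No context without choices shows that $\mathcal A\not\lesssim\mathcal B$. Such a context matters only if it returns to the hole forever, through a fixed word. If that word contains $b$, then ∃ wins with $\mathcal B$. Otherwise, ∀ wins with $\mathcal A$.

## 6 Equations, Size, and Scope

### 6.1 A Finite Complete Theory

Write $p\le q$ for $p\vee q=q$. Let $\nabla_k:2k\to k$ and $\iota_k:0\to k$ be the $k$-wire versions of $\nabla$ and $\iota$. The finite set $E_L$ consists of the following equations.

- **(E1)** The pair $(\nabla,\iota)$ is a commutative monoid. For each $g:1\to k$ among $\vee,\wedge,\bot,\top,c,\ell_e$, we have $\nabla;g=(g\oplus g);\nabla_k$ and $\iota;g=\iota_k$.
- **(E2)** The operations $\vee,\wedge,\bot,\top$ satisfy the bounded distributive lattice laws, and each color preserves them. Also $\hat s\cdot c\cdot y=\widehat{s\varphi(c)}\cdot y$.
- **(E3)** The single loop equation $g_0^\dagger=\mathrm{nf}(\mathcal W(g_0^\dagger))$, where $y_0$ is the exit fed back and
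$$g_0=\bigvee_{P\subseteq S}\Big(z_P\wedge\bigwedge_{s\in P}\hat s\cdot y_0\Big).$$
- **(E4)** $\bigwedge A\le\bigvee B$, whenever $A$ and $B$ are sets of atoms in $4^{|S|}$ fixed variables, and every test containing all of $A$ contains a member of $B$.

**Theorem 6.1.** *Two diagrams are equal modulo $E_L$ iff their games are contextually equivalent. Hence $\mathbb D/E_L\cong\mathbb S_L$.*

*Proof.* The two sides of each equation pass the same tests. For (E1) this is immediate. For (E2), use that $c\cdot p$ passes $t$ iff $p$ passes $t/\varphi(c)$. For (E3) and (E4), use Lemma 4.6 and its proof. Soundness now follows from Thm. 5.4.

For completeness, we use the standard presentation of Lawvere theories as props [5], in its dual form. Modulo (E1), every diagram built without trace from the generators and the $\ell_e$ is a tuple of terms, and composition is substitution. By (E2), every term has both a disjunctive and a conjunctive normal form over atoms.

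We first eliminate traces, innermost first and one wire at a time. Let $f:1+m\to1+n$ be a tuple of terms. Let $f_0$ be its first component, and let $f'$ be the remaining tuple. Then $f=(f_0\oplus f');\nabla_{1+n}$. Sliding the merge along the feedback wire gives

$$\mathrm{tr}_1(f)=f';(f_0^\dagger\oplus\mathrm{id}_n);\nabla_n.$$

Put $f_0$ in disjunctive normal form, and group its conjunctions by their atoms in $y_0$. This gives $f_0=g_0;(\mathrm{id}_1\oplus k)$ for a tuple of terms $k$. Naturality of the trace gives $f_0^\dagger=g_0^\dagger;k$, which is a term by (E3). Thus every diagram is provably equal to a tuple of terms.

It remains to derive $p\le q$ for terms with $p\lesssim q$. Using normal forms, we may assume that $p=\bigwedge A$ and $q=\bigvee B$. Every test containing $A$ then meets $B$.

Give each variable $y_j$ the type

$$\big(\{u\mid\hat u\cdot y_j\in A\},\ \{v\mid\hat v\cdot y_j\in B\}\big).$$

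Keep one variable of each type, and delete the atoms in the other variables. This gives $A'\subseteq A$ and $B'\subseteq B$, with at most $4^{|S|}$ variables.

Suppose that a test contains $A'$ and misses $B'$. Give each deleted variable the upset of its representative. The result is a test for the same view that contains $A$ and misses $B$, which is impossible. Hence, up to renaming, (E4) gives

$$\bigwedge A\le\bigwedge A'\le\bigvee B'\le\bigvee B.$$

This proves completeness. Surjectivity onto $\mathbb S_L$ is Lemma 4.6. ∎

### 6.2 The Optimal Size of a Summary

Let $\kappa\ge2$ be the largest number of upsets of a view. For a Muller objective, Prop. 4.8 gives $\kappa=h+1$, where $h$ is the number of nodes on a longest branch of the Zielonka tree.

**Theorem 6.2.** *For fixed $L$ and all $m,n\ge1$,*

$$\log_2|\mathbb S_L(m,n)|=\Theta\big(m\kappa^n/\sqrt n\big).$$

*Every adequate functor takes at least $|\mathbb S_L(m,n)|$ values on games $m\to n$.*

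*Proof.* The last statement follows from Thm. 5.4. For the estimate, it suffices to treat $m=1$.

Choose a view with $\kappa$ upsets, and choose $U_1,\dots,U_n$ independently and uniformly among them. The sum $\sum_j|U_j|$ has variance $O(n)$. By Chebyshev's inequality, some value of the sum is attained by $\Omega(\kappa^n/\sqrt n)$ tuples. These tests form an antichain, and distinct subsets of an antichain generate distinct upsets. This proves the lower bound.

An upset of $T_n$ is determined by its restrictions to the finitely many views. For a view with $k\le\kappa$ upsets, partition its $k^n$ tests into Boolean cubes. A cube is obtained by fixing which coordinates lie in $\{\emptyset,S\}$ and fixing the values of all other coordinates.

By Hansel's bound [9], a cube of dimension $d$ has at most $3^{\binom d{\lfloor d/2\rfloor}}$ upsets. The logarithm of this bound is $O(2^d/\sqrt{d+1})$. The dimension $D$ of the cube containing a random test is binomial with parameters $n$ and $2/k$, so $\mathbb E[1/(D+1)]\le k/(2(n+1))$. Summing over the cubes and applying Jensen's inequality gives

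$$O\big(k^n\,\mathbb E[(D+1)^{-1/2}]\big)=O(k^n/\sqrt n).\qquad∎$$

For parity, $\kappa=M+2$. By comparison, the semantics of [17] uses arbitrary upsets of a Boolean cube with $2^{(M+1)n}$ points. For generalized Büchi objectives, $h=2$ and $\kappa=3$.

**Corollary 6.3.** *For every fixed regular objective, deciding $\lesssim$ and deciding $\approx$ are coNP-complete.*

*Proof.* A test has $O(n)$ bits. Whether an entry passes it is decided in polynomial time, by taking a product with $S$ and with a fixed deterministic parity automaton. This gives membership in coNP.

For hardness, consider terms without colors or cycles. Such a term passes a test iff it is true under the valuation $y_j\mapsto[1\in U_j]$. All valuations occur, so $\lesssim$ is Boolean entailment on these terms. A DNF formula is a tautology iff $\bigwedge_j(y_j\vee y'_j)$ entails the formula obtained by replacing each $\neg y_j$ with $y'_j$. Finally, $p\lesssim q$ iff $p\vee q\approx q$. ∎

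### 6.3 Beyond Regular Objectives

Call an arbitrary objective *finite-memory determined* if, in every finite game $1\to0$, one player has a finite-memory winning strategy.

**Proposition 6.4.** *A finite-memory determined objective $L$ admits an adequate functor into a category with finite hom-sets iff some regular objective has the same winner as $L$ in every finite game.*

*Proof.* One direction is Thm. 5.4. For the other, apply the given functor to paths $1\to1$, and also record whether the word is empty. This gives a morphism $\psi$ from $C^*$ onto a finite monoid. By adequacy, membership of $uv^\omega$ in $L$ depends only on $\psi(u)$ and $\psi(v)$. Taking $v=\varepsilon$ shows that $L\cap C^*$ is regular.

Let $L'$ be the union of $L\cap C^*$ and all sets $\psi^{-1}(s)\,\psi^{-1}(e)^\omega$ such that $e\ne1$ is idempotent and $uv^\omega\in L$ for $\psi(u)=s$, $\psi(v)=e$. Then $L'$ is regular. It contains every ultimately periodic word of $L$, since a period can be replaced by a power with idempotent image.

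Conversely, let an ultimately periodic word lie in one of these sets. It has finitely many suffixes, so two cut points of its factorization have the same suffix. It can therefore be written as $uv^\omega$ with $\psi(u)=se$ and $\psi(v)=e$, and it lies in $L$.

Thus $L$ and $L'$ agree on finite and ultimately periodic words. If they gave different winners in some game, we could play the two finite-memory winning strategies against each other. The resulting play would be finite or ultimately periodic, and both players would win it, a contradiction. ∎

**Remark 6.5.** The finite-memory hypothesis cannot be dropped. Let $L$ require infinitely many $b$'s and arbitrarily long blocks of $a$'s. It contains no finite or ultimately periodic word, yet ∃ wins $(a\cdot y\vee b\cdot y)^\dagger$. So no regular objective has the same winners.

Her winning region is the largest set $Z$, closed under the moves of ∀, such that from every position of the subgame on $Z$ she wins each of two objectives separately: "some $b$ occurs", and "finitely many $b$'s and infinitely many $a$'s occur". On such a set, she wins $L$ by alternating between the two strategies. Conversely, she wins the first objective on her winning region. If she lost the second there, a positional winning strategy of ∀ would bound the blocks of $a$'s.

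This description is expressible in monadic second-order logic. By the recognizability of such properties [8], $\approx$ has finitely many classes on each hom-set.

## 7 Conclusions and Future Work

For every regular objective, open games modulo contextual equivalence form an explicit category of upsets of tests. This category supports the compositional computation of winners, is a quotient of every other adequate semantics of open games, and has a finite equational presentation.

Our size bound treats the objective as fixed, and the set $E_L$ may be very large. It would be useful to obtain views and smaller axiom sets directly from an automaton. Layered automata [7] are a natural candidate, since they also generalize Zielonka trees. We have not classified the objectives that admit finite summaries without being finite-memory determined.
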